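\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The capillarity threshold in the quasi-geostrophic limit]{The sharp
capillarity threshold in the quasi-geostrophic limit of a
Navier-Stokes-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The rotating Navier-Stokes-Korteweg equations are studied on the two-dimensional
torus, with Mach and Rossby numbers $\eps$ and capillarity $\eps^{2\alpha}$.
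For $0<\alpha\le 2$, finite-energy solutions are shown to approach the sum of a
viscous quasi-geostrophic flow and fast waves, in the energy norm and uniformly in
time. The data may be ill prepared, and no relation between the viscosity and
capillarity laws is needed. For every $\alpha>2$ the result is false: thin layers
of low density can remove the viscosity from the limit. Counterexamples are given
among weak solutions for all power laws with positive exponents, and among global
smooth solutions for a suitable viscosity. The convergence proof combines a
modulated energy with an integration by parts along lines that avoid the vacuum.
\end{abstract}

\keywords{Navier-Stokes-Korteweg system, quasi-geostrophic limit, degenerate
viscosity, ill prepared data, modulated energy, slicing.}

\subjclass[2020]{35B25, 35Q35, 76U60.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

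\section{Introduction}

This paper determines how much capillarity a rotating compressible fluid with
density-dependent viscosity needs in order to have the viscous quasi-geostrophic
equation as its limit. The density $\rho_\eps$ and the velocity $u_\eps$ solve,
on $\T^2=(\R/2\pi\Z)^2$,
\begin{align}
  & \pa_t\rho_\eps+\diver(\rho_\eps u_\eps)=0, \label{eq1} \\
  & \pa_t(\rho_\eps u_\eps)+\diver(\rho_\eps u_\eps\otimes u_\eps)
  +\frac1\eps\rho_\eps u_\eps^\perp+\frac{1}{\eps^2}\na p(\rho_\eps) \label{eq2} \\
  &\qquad =2\eps^{2\alpha-2}\rho_\eps\na\big(\sigma'(\rho_\eps)
  \Delta\sigma(\rho_\eps)\big)+2\diver(\mu(\rho_\eps)D(u_\eps)), \nonumber
\end{align}
with initial values $(\rho_\eps^0,u_\eps^0)$. Here $0<\eps<1$, $\alpha>0$,
$u^\perp=(-u_2,u_1)$, $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $D(u)$ is
the symmetric part of $\na u$. If $S'(\rho)=\rho\sigma'(\rho)^2$, the capillary
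force has the conservative form
\begin{equation}\label{cons}
  \rho\na(\sigma'\Delta\sigma)
  =\na\Big(\Delta S-\Big(\frac12+\frac{\rho\sigma''}{\sigma'}\Big)|\na\sigma|^2\Big)
  -\diver(\na\sigma\otimes\na\sigma).
\end{equation}
The slow part of $((\rho_\eps-1)/\eps,u_\eps)$ is expected to converge to
$(\phi,\na^\perp\phi)$, where $\na^\perp=(-\pa_2,\pa_1)$ and
\begin{equation}\label{qg}
  \pa_t(\Delta\phi-\phi)+\na^\perp\phi\cdot\na\Delta\phi=\mu(1)\Delta^2\phi,
  \quad \phi(0)=\phi^0.
\end{equation}

The closest earlier result is due to J\"ungel, Lin, and Wu \cite{JLW14}. They
proved this limit for classical solutions with well prepared data, on a bounded
time interval, for the power laws
\begin{equation}\label{power}
  \sigma(\rho)=\rho^s,\quad \mu(\rho)=\rho^m,\qquad s>0,\ m>0,
\end{equation}
under the restrictions
\begin{equation}\label{old}
  0<\alpha<1,\quad s\le 1,\quad m=s+\frac12\le\frac{\gamma+1}{2}.
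\end{equation}
Before that, Bresch and Desjardins \cite{BrDe03} had obtained \eqref{qg} from weak
solutions of a shallow-water system with friction. Fanelli \cite{Fan16a} treated
weak solutions with ill prepared data in the slab $\R^2\times(0,1)$, where the
waves disperse, for $s=m=1$, $\gamma\le2$, and $0\le\alpha\le1$; a variable
rotation axis is considered in \cite{Fan16b}. Without rotation, Antonelli,
Hientzsch, and Marcati \cite{AHM20} proved the incompressible limit in $\R^3$ for
$s=\frac12$, $m=1$, $\alpha=1$. These results use either the relation
$m=s+\frac12$ or the Bresch-Desjardins entropy, which is available for a linear
viscosity. Limits in which the viscosity vanishes as well are studied in
\cite{CDH25,YSL26}.

We use the energy inequality but no additional entropy, and we assume only that
\begin{equation}\label{coef}
  \mu,\sigma\in C^\infty(0,\infty),\quad \mu>0,\quad \sigma'>0,\quad
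  \rho|\mu'|\le C\mu,\quad \rho|\sigma''|\le C\sigma'.
\end{equation}
All power laws \eqref{power} satisfy \eqref{coef}. To state the results, we write
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of
$L^2$, and we set
\begin{gather*}
  h(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},\quad
  \phi_\eps=\frac{\rho_\eps-1}{\eps},\quad
  G_\eps=\frac{\sign(\rho_\eps-1)}{\eps}\sqrt{2h(\rho_\eps)}, \\
  Y_\eps=(G_\eps,\sqrt{\rho_\eps}u_\eps),\quad
  K_\eps=\eps^{2\alpha-2}\|\na\sigma(\rho_\eps)\|^2.
\end{gather*}
The energy is $E_\eps=\frac12\|Y_\eps\|^2+K_\eps$. The initial data are supposed to
converge in energy,
\begin{equation}\label{ic}
  \|Y_\eps(0)-V^0\|^2+K_\eps(0)\to0,\quad\mbox{where }
  V^0=(r^0,U^0)\in H^k(\T^2;\R^3),\ k>2.
\end{equation}
They are called well prepared if $U^0=\na^\perp r^0$. (In \cite{JLW14} the
capillary condition is written with $\na\sqrt{\rho_\eps^0}$; the proof there uses
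$K_\eps(0)\to0$.) Since the energy does not control a general viscosity, we also
ask that
\begin{equation}\label{icmu}
  \mu(\rho_\eps^0)\to\mu(1)\quad\mbox{in }L^1(\T^2).
\end{equation}
For power laws this will be superfluous whenever
\begin{equation}\label{auto}
  m\le\gamma\quad\mbox{or}\quad(\alpha-1)(m-\gamma)\le2s,
\end{equation}
in particular for all $s$, $m$, $\gamma$ if $\alpha\le1$. The fast waves are
generated by the skew-adjoint operator
$$
  L_\eps(r,U)=(\Lambda_\eps\diver U,\,U^\perp+\Lambda_\eps\na r),\quad
  \Lambda_\eps=\big(1-2\sigma'(1)^2\eps^{2\alpha}\Delta\big)^{1/2}.
$$
Finite-energy solutions are defined in Section \ref{sec.aux}. They may contain
vacuum, and they include all classical solutions with positive density.

\begin{theorem}\label{thm1}
Let $0<\alpha\le2$ and $\gamma>1$, and assume \eqref{coef}. Let
$(\rho_\eps,u_\eps)$ be finite-energy solutions to \eqref{eq1}-\eqref{eq2} on
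$[0,T_\eps)$, $0<T_\eps\le\infty$, satisfying \eqref{ic} and \eqref{icmu}. Let
$\phi$ be the global solution to \eqref{qg} with
$\phi^0=(1-\Delta)^{-1}(r^0-\curl U^0)$. Then, as $\eps\to0$,
\begin{equation}\label{conv}
  \sup_{0\le t<T_\eps}\Big(\big\|Y_\eps(t)-(\phi,\na^\perp\phi)(t)
  -e^{-tL_\eps/\eps}V_{\rm osc}(t)\big\|^2+K_\eps(t)\Big)\to0,
\end{equation}
where $V_{\rm osc}$ is independent of $\eps$ and is given by the linear equations
\eqref{ode} below. For well prepared data, $V_{\rm osc}=0$ and, uniformly in
$[0,T_\eps)$,
\begin{equation}\label{conv2}
  \|\rho_\eps-1\|_{L^\gamma}\to0,\quad
  \|\rho_\eps u_\eps-\na^\perp\phi\|_{L^{2\gamma/(\gamma+1)}}\to0.
\end{equation}
For the power laws \eqref{power}, hypothesis \eqref{icmu} can be omitted if
\eqref{auto} holds, and if $\alpha\le1$, the two exponents in \eqref{conv2} can be
replaced by any $1\le p<\infty$ and $1\le q<2$, respectively.
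\end{theorem}

The second theorem shows that the range of $\alpha$ is optimal.

\begin{theorem}\label{thm2}
Let $\alpha>2$, $\gamma>1$, and $\sigma(\rho)=\rho^s$ with $s>0$. Let $\phi^0$ be
a smooth nonconstant periodic function of $x_1$ and $V^0=(\phi^0,\na^\perp\phi^0)$.
\begin{enumerate}
\item[(a)] If $\mu(\rho)=\rho^m$ with $m>0$, there are, for small $\eps$,
time-independent finite-energy solutions satisfying \eqref{ic} and \eqref{icmu}.
\item[(b)] There are a viscosity $\mu$ satisfying \eqref{coef} and a sequence
$\eps=\eps_n\to0$, both depending only on $s$, for which
\eqref{eq1}-\eqref{eq2} has global smooth solutions with positive density that
satisfy \eqref{ic}, \eqref{icmu}, and
$$
  \sup_{0\le t\le T}\|Y_\eps(t)-V^0\|\to0\quad\mbox{for every }T>0.
$$
\end{enumerate}
In both cases the limit is stationary, whereas the solution to \eqref{qg} loses
energy. Hence \eqref{conv} fails on every interval $[0,T]$.
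\end{theorem}

For example, consider \eqref{power} with $m\le\gamma+2s$, a range which contains
all exponents $s$, $m$ in \eqref{old}. Then \eqref{ic} implies the
quasi-geostrophic limit for all finite-energy solutions \emph{if and only if}
$\alpha\le2$. As in \cite{JLW14}, Theorem \ref{thm1} concerns given solutions and
is not an existence result. We do not know whether \eqref{icmu} can be omitted when
\eqref{auto} fails, nor whether the limit can fail for \emph{smooth} solutions with
the laws \eqref{power} and $\alpha>2$: the solutions in (a) touch the vacuum, and
the viscosity in (b) oscillates near $\rho=0$.

The threshold has a simple explanation. Where $\mu(\rho_\eps)$ is very small, the
fluid can slip without dissipation. A layer of low density, of unit length and
width $\delta$, has energy of order $\eps^{-2}\delta+\eps^{2\alpha-2}/\delta$, and
the minimum over $\delta$ is of order $\eps^{\alpha-2}$. This is the Modica-Mortola
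bound \cite{Mod87}, and the layer behaves like a crack in the Ambrosio-Tortorelli
model \cite{AmTo90}. For $\alpha>2$ such layers cost nothing in the limit. For
$\alpha\le2$ we show that the closed lines of a given direction which meet them
fill a set whose area is bounded by the modulated energy. We integrate the viscous
term by parts only along the other lines, so that $\mu(\rho_\eps)$ is never
differentiated in space. A slicing argument of this kind is used for functions with
small jump sets in \cite{CCF16}.

The modulated energy method goes back to Brenier \cite{Bre00}. We filter the waves
as in Schochet \cite{Sch94}; see \cite{Mas01,GaSR06} for the combination of the two
ideas. The resonance structure of the rotating shallow-water equations is known
from Embid and Majda \cite{EmMa96}. The proof that the layers in Theorem
\ref{thm2}(b) persist borrows the time-integrated stress of Kazhikhov and Shelukhin
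\cite{KaSh77} and is close in spirit to Hoff and Smoller \cite{HoSm01}.

Section \ref{sec.aux} contains the density estimates, the limit system, and the
slicing lemma. Theorems \ref{thm1} and \ref{thm2} are proved in Sections
\ref{sec.1} and \ref{sec.2}. Two existence results are deferred to the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Auxiliary results}\label{sec.aux}

We usually write $(\rho,u)$ for $(\rho_\eps,u_\eps)$. The parameter $\eps$ is small,
and constants $C$, $c>0$ do not depend on it. The value $\rho=0$ is allowed only if
$\sigma(0+)$ is finite and $\mu(0+)=0$. A pair $(\rho,u)$ with $\rho\ge0$ and
$\sigma(\rho(t))\in H^1$, together with a symmetric matrix field denoted by $D(u)$,
is a \emph{finite-energy solution} if the following conditions hold.
\begin{enumerate}
\item[(i)] The functions $\rho$ and $\rho u$ are weakly continuous in time and solve
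\eqref{eq1}-\eqref{eq2}, with \eqref{cons}, in distributions. For all $t$,
$$
  E_\eps(t)+\int_0^tD_\eps\,dt'\le E_\eps(0)<\infty,\quad\mbox{where }
  D_\eps=2\int_{\T^2}\mu(\rho)|D(u)|^2dx.
$$
\item[(ii)] Away from the vacuum, $D(u)$ is the symmetric gradient of $u$. That is,
for a.e.\ $t$ and all $\chi\in C_c^\infty(0,\infty)$, the distributional symmetric
gradient of $\chi(\rho)u$ is
$\chi(\rho)D(u)+\frac12(u\otimes\na\chi(\rho)+\na\chi(\rho)\otimes u)$.
\item[(iii)] The integral $\int\mu(\rho)dx$ is locally bounded in time, and if
$b\in C^1(0,\infty)$ equals $\mu$ outside a compact subset of $(0,\infty)$, then
$$
  \int_{\T^2}b(\rho(t))dx\le\int_{\T^2}b(\rho^0_\eps)dx
  +\int_0^t\int_{\T^2}(b(\rho)-\rho b'(\rho))\operatorname{tr}D(u)\,dxdt'.
$$
\end{enumerate}
Classical solutions with $\rho>0$ satisfy (i) and (iii) with equality, as one sees by
multiplying \eqref{eq2} by $u$ and \eqref{eq1} by $b'(\rho)$. Condition (iii) will
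not be used for power laws satisfying \eqref{auto}. Conditions (i) and (ii) are the
analogue, for general coefficients, of the definition of finite-energy weak
solutions in \cite{AHM20}.

We start with consequences of the energy bound. Let
$$
  \NN=\{x:\rho(x)\notin[\tfrac34,\tfrac32]\},\quad
  \widetilde S(\rho)=S(\rho)-S(1)-S'(1)(\rho-1).
$$

\begin{lemma}\label{lem.rho}
If $E_\eps\le C$, then
\begin{gather}
  \|\sqrt\rho-1\|+\|(\phi_\eps,\rho u)-Y_\eps\|_{L^1}\le C\eps,\quad
  \int_\NN(1+\rho^\gamma)dx\le C\eps^2\int_\NN G_\eps^2dx, \label{est1} \\
  \eps^{2\alpha-2}\|\widetilde S(\rho)\|_{L^1}\le C(\eps^{2\alpha}+\eps).
  \label{est2}
\end{gather}
For power laws satisfying \eqref{auto}, we also have
\begin{equation}\label{est3}
  \int_\NN\mu(\rho)dx\le C\int_\NN G_\eps^2dx.
\end{equation}
\end{lemma}

\begin{proof}
We have $1+\rho^\gamma\le Ch(\rho)$ for $\rho\notin[\frac34,\frac32]$. Together with
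Taylor's formula at $\rho=1$, this gives
\begin{equation}\label{point}
  (\sqrt\rho-1)^2+\eps|\phi_\eps-G_\eps|\le Ch(\rho)\le C\eps^2G_\eps^2,
\end{equation}
and \eqref{est1} follows. Next, $|(\rho\sigma')'|\le C\sigma'$ implies
$\rho\sigma'\le C(1+|\sigma-\sigma(1)|)$, and hence
$|S-S(1)|\le C(1+|\sigma-\sigma(1)|^2)$. Therefore
$|\widetilde S(\rho)|\le C(h(\rho)+f^2)$, where $f$ is the distance from
$\sigma(\rho)$ to $\sigma([\frac34,\frac32])$. The function $f$ vanishes outside
$\NN$, and $|\NN|\le C\eps^2$. By the Poincar\'e and Sobolev inequalities,
$$
  \|f\|_{H^1}\le C\|\na\sigma(\rho)\|\le C\eps^{1-\alpha},\quad
  \|f\|^2\le|\NN|^{1/2}\|f\|_{L^4}^2\le C\eps^{3-2\alpha}.
$$
This proves \eqref{est2}. If $m\le\gamma$, \eqref{est3} is contained in
\eqref{est1}. If $m>\gamma$, we use the Gagliardo-Nirenberg inequality
$\int f^qdx\le C\|f\|_{H^1}^{q-p}\int f^pdx$, which extends to all $0<p<q<\infty$ by
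H\"older's inequality. It yields
$$
  \int_{\T^2}f^{m/s}dx\le C\eps^{(1-\alpha)(m-\gamma)/s}\int_\NN(1+\rho^\gamma)dx
  \le C\int_\NN G_\eps^2dx.
$$
Since $\rho^m\le C(1+f^{m/s})$, the proof is complete.
\end{proof}

The next lemma replaces the relation $m=s+\frac12$. Fix a smooth function $\beta$
with $0\le\beta\le1$, $\beta=0$ on $[\frac34,\frac32]$, and $\beta=1$ outside
$(\frac12,2)$.

\begin{lemma}\label{lem.slice}
Let $\rho$ be as in Lemma \ref{lem.rho}, let $w$ and $D(w)$ be related as in {\rm
(ii)}, and let $\sqrt{\mu(\rho)}$, $\sqrt\rho w$, $\sqrt{\mu(\rho)}D(w)\in L^2$.
For every symmetric matrix field $\Phi\in C^1(\T^2)$,
\begin{align*}
  &\Big|\int_{\T^2}\big(\mu(\rho)D(w):\Phi
  +\mu(1)\sqrt\rho\,w\cdot\diver\Phi\big)dx\Big| \\
  &\qquad\le C\theta\big(\|\Phi\|_{L^\infty}\|\sqrt{\mu(\rho)}D(w)\|
  +\|\na\Phi\|_{L^\infty}\|\sqrt\rho\,w\|\big),
\end{align*}
where $\theta^2=\eps^2+\int_\NN\mu(\rho)dx+|\NN|^{1/2}\|\na\sigma(\rho)\|$.
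\end{lemma}

\begin{proof}
The matrices $\xi\otimes\xi$ with $\xi=(1,0),(0,1),(1,1)$ form a basis of the
symmetric matrices. We may therefore assume that $\Phi=\varphi\,\xi\otimes\xi$ for
one such $\xi$. Write $\pa_\xi=\xi\cdot\na$, $w_\xi=w\cdot\xi$, and
$e=D(w):\xi\otimes\xi$. The function
$$
  F(x)=\int_0^{2\pi}\big(\beta(\rho)+|\pa_\xi\beta(\rho)|\big)(x+\tau\xi)\,d\tau
$$
is constant on the closed lines of direction $\xi$, and $\beta(\rho)\le F$ a.e.\ by
the fundamental theorem of calculus. Let $B=\{F\ge1\}$ and $\Gamma=\T^2\setminus B$.
Since $|\na\beta(\rho)|\le C1_\NN|\na\sigma(\rho)|$,
$$
  |B|\le\int_{\T^2}Fdx\le C\big(|\NN|+|\NN|^{1/2}\|\na\sigma(\rho)\|\big)
  \le C\theta^2,\quad\mbox{and so}\quad \int_B\mu(\rho)dx\le C\theta^2.
$$
On $\Gamma$ we have $\frac12<\rho<2$. Choose $\chi=1$ on $[\frac12,2]$ in (ii). Then
$\pa_\xi(\varphi\chi(\rho)w_\xi)$ belongs to $L^1$ and has integral zero over almost
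every closed line of direction $\xi$. As $\Gamma$ is a union of such lines,
$\int_\Gamma(\varphi e+w_\xi\pa_\xi\varphi)dx=0$. The integral in the lemma thus equals
$$
  \int_\Gamma\big((\mu(\rho)-\mu(1))\varphi e
  +\mu(1)(\sqrt\rho-1)w_\xi\pa_\xi\varphi\big)dx
  +\int_B\big(\mu(\rho)\varphi e+\mu(1)\sqrt\rho\,w_\xi\pa_\xi\varphi\big)dx.
$$
We conclude by the Cauchy-Schwarz inequality, using
$\|\rho-1\|_{L^2(\Gamma)}\le C\eps$.
\end{proof}

We turn to the waves. On the Fourier mode $n\in\Z^2$, the operator $L_\eps$ has the
simple eigenvalues $0$ and $\pm i\omega_\eps(n)$, where
$$
  \omega_\eps(n)^2=1+|n|^2+2\sigma'(1)^2\eps^{2\alpha}|n|^4.
$$
The eigenprojections converge to those of $L_0$, and $e^{-\tau L_\eps}$ is unitary on
every Sobolev space $H^j$. The kernel of $L_0$ consists of the fields
$(\psi,\na^\perp\psi)$, and the orthogonal projection of $(r,U)$ onto it is given by
$\psi=(1-\Delta)^{-1}(r-\curl U)$. Its complement is the orthogonal sum of the
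finite-dimensional spaces ${\mathcal E}_\omega=\ker(L_0^2+\omega^2)$,
$\omega\in\omega_0(\Z^2)$. Three waves are never resonant, because
\begin{equation}\label{nores}
  \omega_0(n+n')<\omega_0(n)+\omega_0(n').
\end{equation}
For fields $A_i=(r_i,U_i)$, define
\begin{align*}
  \fa(A_1,A_2)&=-2\mu(1)\int_{\T^2}\diver D(U_1)\cdot U_2\,dx, \\
  \fb(A_1,A_2,A_3)&=\int_{\T^2}\Big(U_1\otimes U_2
  +\frac{\gamma-1}{2}r_1r_2{\mathbb I}\Big):D(U_3)\,dx.
\end{align*}
The form $\fb$ is symmetric in $A_1$, $A_2$. Since $k>2$,
\begin{equation}\label{forms}
\begin{gathered}
  |\fa|\le C\|A_1\|_{H^k}\|A_2\|,\qquad
  |\fb|\le C\|A_1\|\|A_2\|\|A_3\|_{H^k}, \\
  |\fb|\le C\|A_1\|_{H^k}\|A_2\|_{H^k}\|A_3\|.
\end{gathered}
\end{equation}
We obtain $\bar\fa$ and $\bar\fb$ by replacing each $A_i$ by $e^{-\tau L_0}A_i$ and
taking the mean value over $\tau\in(0,\infty)$. The means exist for trigonometric
polynomials, hence by density in the spaces of \eqref{forms}, and they obey the same
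bounds.

\begin{lemma}\label{lem.lim}
For $A\in H^k$ and $R\in L^2$,
\begin{equation}\label{canc}
  \bar\fb(A,A,A)=0,\quad \bar\fb(A,A,R)+2\bar\fb(A,R,A)=0.
\end{equation}
Moreover, the problem
\begin{equation}\label{lim}
  \langle\pa_tV,R\rangle+\bar\fa(V,R)=\bar\fb(V,V,R)\quad\mbox{for all }R\in L^2,
  \qquad V(0)=V^0,
\end{equation}
has a solution $V\in C([0,\infty);H^k)\cap C^1([0,\infty);L^2)\cap
L^2_{\rm loc}([0,\infty);H^{k+1})$ of the form
$V=(\phi,\na^\perp\phi)+V_{\rm osc}$, where $\phi$ is as in Theorem \ref{thm1} and
$V_{\rm osc}=0$ if $U^0=\na^\perp r^0$. If $\Pi$ denotes the spatial mean, then
$\Pi V(t)=\Pi V^0$, and $V(t)\to\Pi V^0$ in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $A(\tau)=(r,U)=e^{-\tau L_0}A$, so that $\pa_\tau r=-\diver U$ and
$\pa_\tau U=-U^\perp-\na r$. Then
$$
  \fb(A(\tau),A(\tau),A(\tau))
  =\frac{d}{d\tau}\int_{\T^2}\Big(\frac12r|U|^2-\frac{\gamma-2}{6}r^3\Big)dx
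$$
has mean value zero. This is the first identity in \eqref{canc}; the second follows by
polarization and density. Furthermore, $q=\curl U-r$ does not depend on $\tau$, and
$$
  \diver(U\otimes U)=qU^\perp-\pa_\tau(rU)+\tfrac12\na(|U|^2-r^2).
$$
If $(\varphi,\na^\perp\varphi)$ is the projection of $A$ onto $\ker L_0$, then
$q=\Delta\varphi-\varphi$ and the mean value of $U$ in $\tau$ is $\na^\perp\varphi$.
For $\Psi=(\psi,\na^\perp\psi)$ we obtain
\begin{equation}\label{slow}
  \bar\fb(A,A,\Psi)=\langle\na^\perp\varphi\cdot\na\Delta\varphi,\psi\rangle,\quad
  \bar\fa(A,\Psi)=\mu(1)\langle\Delta^2\varphi,\psi\rangle.
\end{equation}
Hence \eqref{lim} with $R\in\ker L_0$ is equivalent to \eqref{qg}, which is solved in
Lemma \ref{lem.qg}. Set $V_{\rm qg}=(\phi,\na^\perp\phi)$.

For $n\ne0$, write the velocity in the frame $n/|n|$, $n^\perp/|n|$. The unit
eigenvectors of $L_0$ for $\pm i\omega$, $\omega=\omega_0(n)$, are
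$(|n|,\pm\omega,-i)/(\sqrt2\omega)$, and $\fa$ has the symbol
$\mu(1)|n|^2\operatorname{diag}(0,2,1)$. In view of \eqref{nores}, equation
\eqref{lim} with $R\in{\mathcal E}_\omega$ becomes a linear differential equation for
the component $V_\omega\in{\mathcal E}_\omega$ of $V$:
\begin{equation}\label{ode}
  \langle\pa_tV_\omega+d_\omega V_\omega,R\rangle=2\bar\fb(V_{\rm qg},V_\omega,R),
  \qquad d_\omega=\mu(1)(\omega^2-1)\Big(1+\frac{1}{2\omega^2}\Big).
\end{equation}
For $\omega=1$, that is $n=0$, it says that $V_1$ is constant. By \eqref{canc} and
\eqref{slow},
$2\bar\fb(V_{\rm qg},V_\omega,V_\omega)=-\bar\fb(V_\omega,V_\omega,V_{\rm qg})=0$, so
$\|V_\omega(t)\|=e^{-d_\omega t}\|V_\omega(0)\|$. Thus
$V_{\rm osc}=\sum_\omega V_\omega$ is continuous in $H^k$ and locally square integrable
in $H^{k+1}$. The regularity of $\pa_tV$ follows from \eqref{forms}. The last assertion
holds because $d_\omega>0$ for $\omega>1$, the mean of $\phi$ is conserved, and
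$\frac{d}{dt}\|V_{\rm qg}\|^2=-2\mu(1)\|\Delta\phi\|^2$.
\end{proof}

From now on, $V$ is this solution and $W_\eps(t)=e^{-tL_\eps/\eps}V(t)$. We fix $T>0$
and set $I_\eps=[0,T]\cap[0,T_\eps)$. Constants may depend on $T$ and $V$, and $o(1)$
denotes terms tending to zero uniformly on $I_\eps$.

\begin{lemma}\label{lem.av}
Let $R_\eps$ be bounded in $L^\infty(I_\eps;L^2)$. Suppose that each Fourier
coefficient of $\widetilde R_\eps=e^{tL_\eps/\eps}R_\eps$ is, up to $o(1)$, uniformly
equicontinuous in $t$. Then
\begin{gather*}
  \int_0^t\big(\fa(W_\eps,R_\eps)-\bar\fa(V,\widetilde R_\eps)\big)dt'=o(1), \\
  \int_0^t\big(\fb(W_\eps,R_\eps,W_\eps)-\bar\fb(V,\widetilde R_\eps,V)\big)dt'=o(1).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{forms}, we may replace $V$ by a Fourier truncation. Then only finitely many
modes of $\widetilde R_\eps$ contribute, and the eigenprojections of $L_\eps$ can be
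replaced by those of $L_0$ with an error $o(1)$. Up to $o(1)$, the terms $\fa$ and
$\fb$ are now finite sums of expressions $e^{it\Omega_\eps/\eps}g_\eps(t)$. Here
$g_\eps$ is bounded and uniformly equicontinuous, and $\Omega_\eps$ is a sum of two or
three numbers from $\{0,\pm\omega_\eps(n_j)\}$ with $\sum n_j=0$. The averaged forms are
the sums of those $g_\eps$ for which $\Omega_0=0$.

If $\Omega_0=0$, then by \eqref{nores} either all summands vanish, or exactly two are
nonzero and these have opposite signs and the same $|n_j|$. In both cases
$\Omega_\eps=0$ for every $\eps$. If $\Omega_0\ne0$, then $|\Omega_\eps|\ge c$, and a
shift of the time variable by $\pi\eps/|\Omega_\eps|$ shows that the integral is $o(1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm1}}\label{sec.1}

Write $W_\eps=(r,U)$, $w=u-U$, $R_\eps=Y_\eps-W_\eps$, and
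$\widetilde R_\eps=e^{tL_\eps/\eps}R_\eps$. The modulated energy and dissipation are
$$
  H_\eps=\frac12\|R_\eps\|^2+K_\eps+M_\eps+\delta_\eps,\qquad
  {\mathcal D}_\eps=2\int_{\T^2}\mu(\rho)|D(w)|^2dx,
$$
where
$$
  M_\eps=\int_{\T^2}\beta(\rho)\mu(\rho)dx,\qquad
  \delta_\eps(t)=E_\eps(0)-E_\eps(t)-\int_0^tD_\eps\,dt'\ge0.
$$
For power laws satisfying \eqref{auto} we set $M_\eps=0$ instead, and we use neither
\eqref{icmu} nor (iii). In both cases $H_\eps(0)\to0$.

\begin{lemma}\label{lem.H}
Under the hypotheses of Theorem \ref{thm1}, $\sup_{I_\eps}H_\eps\to0$ for every $T>0$.
\end{lemma}

\begin{proof}
{\em Step 1: uniform bounds.} By (i), $E_\eps$ and $\int_0^tD_\eps dt'$ are bounded.
Also $\int\mu(\rho)dx\le C$ on $I_\eps$. This follows from \eqref{est3} in the case
\eqref{auto}, and otherwise from (iii) with $b=\mu$ and Gronwall's lemma, since
$|\mu-\rho\mu'|\le C\mu$. The field $W_\eps$ is bounded in $C^1(\T^2)$, while
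$|G_\eps|\ge c/\eps$ on $\NN$. Hence $|G_\eps|\le2|G_\eps-r|$ on $\NN$. By Lemma
\ref{lem.rho} and the definition of $M_\eps$,
\begin{equation}\label{bad}
  |\NN|\le C\eps^2H_\eps,\quad \int_\NN\mu(\rho)dx\le CH_\eps,\quad
  |\NN|^{1/2}\|\na\sigma(\rho)\|\le C\eps^{2-\alpha}H_\eps.
\end{equation}
The quantity $\theta$ of Lemma \ref{lem.slice} therefore satisfies
\begin{equation}\label{theta}
  \theta^2\le C(\eps^2+H_\eps).
\end{equation}
This is the only place where $\alpha\le2$ is used.

{\em Step 2: the modulated energy identity.} Let
$Z_\eps=(\Lambda_\eps\phi_\eps,\rho u)$. Using \eqref{cons} and
$p(\rho)=p(1)+\eps\phi_\eps+(\gamma-1)h(\rho)$, we write \eqref{eq1}-\eqref{eq2} as
\begin{equation}\label{Z}
  \pa_tZ_\eps+\frac1\eps L_\eps Z_\eps
  =\big(0,\,-\diver{\mathbb F}+2\eps^{2\alpha-2}\na\Delta\widetilde S(\rho)\big),
\end{equation}
where
\begin{align*}
  {\mathbb F}&=\rho u\otimes u+\frac{\gamma-1}{2}G_\eps^2{\mathbb I}
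  -2\mu(\rho)D(u)+{\mathbb K}, \\
  {\mathbb K}&=\eps^{2\alpha-2}\big((1+2\rho\sigma''/\sigma')|\na\sigma|^2{\mathbb I}
  +2\na\sigma\otimes\na\sigma\big).
\end{align*}
We have $\|{\mathbb K}\|_{L^1}\le CK_\eps$, and ${\mathbb F}$ is bounded in
$L^2(I_\eps;L^1)$. By \eqref{est2}, the time derivative of each Fourier coefficient of
$e^{tL_\eps/\eps}Z_\eps$ is bounded in $L^2(I_\eps)$. By \eqref{est1}, each Fourier
coefficient of $Z_\eps-Y_\eps$ is $o(1)$. Thus Lemma \ref{lem.av} applies to $R_\eps$.
It clearly applies to $W_\eps$ in place of $R_\eps$ as well.

Testing \eqref{Z} with $W_\eps$ gives
\begin{equation}\label{test}
  \big[\langle Y_\eps,W_\eps\rangle\big]_0^t
  =\int_0^t\Big(\langle e^{t'L_\eps/\eps}Y_\eps,\pa_tV\rangle
  +\int_{\T^2}{\mathbb F}:D(U)dx\Big)dt'+o(1).
\end{equation}
More precisely, \eqref{test} holds for each Fourier truncation of $V$, by \eqref{est1}
and \eqref{est2}. The displayed terms are linear in $V$ and bounded, uniformly in $\eps$,
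by the norm of $V$ in $C([0,T];H^k)\cap C^1([0,T];L^2)$. So the truncation can be
removed. Since
$$
  H_\eps-M_\eps=E_\eps(0)-\int_0^tD_\eps dt'-\langle Y_\eps,W_\eps\rangle
  +\frac12\|V\|^2,
$$
we arrive at
\begin{equation}\label{id}
  \big[H_\eps-M_\eps\big]_0^t+\int_0^t{\mathcal D}_\eps dt'
  =-\int_0^t(J_1+J_2+J_3)dt'+o(1),
\end{equation}
where
\begin{align*}
  J_1&=\langle\pa_tV,\widetilde R_\eps\rangle+\fa(W_\eps,R_\eps)
  +\fb(W_\eps,W_\eps+2R_\eps,W_\eps), \\
  J_2&=\fb(R_\eps,R_\eps,W_\eps)+\int_{\T^2}{\mathbb K}:D(U)dx, \\
  J_3&=2\int_{\T^2}\mu(\rho)D(w):D(U)dx-\fa(W_\eps,R_\eps).
\end{align*}

{\em Step 3: estimate of $J_1$ and $J_2$.} By Lemma \ref{lem.av}, \eqref{lim}, and
\eqref{canc},
$$
  \int_0^tJ_1dt'=\int_0^t\big(\bar\fb(V,V,\widetilde R_\eps)
  +\bar\fb(V,V+2\widetilde R_\eps,V)\big)dt'+o(1)=o(1).
$$
Moreover, $|J_2|\le C(\|R_\eps\|^2+K_\eps)\le CH_\eps$.

{\em Step 4: estimate of $J_3$.} The velocity component of $R_\eps$ differs from
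$\sqrt\rho\,w$ by $(\sqrt\rho-1)U$, which is $O(\eps)$ in $L^2$. Lemma
\ref{lem.slice} with $\Phi=D(U)$ and \eqref{theta} give
\begin{align*}
  |J_3|&\le C\big(\eps+H_\eps^{1/2}\big)\Big({\mathcal D}_\eps^{1/2}
  +\|V\|_{H^{k+1}}\big(\eps+H_\eps^{1/2}\big)\Big)+C\eps \\
  &\le\tfrac14{\mathcal D}_\eps+C(1+\|V\|_{H^{k+1}})(H_\eps+\eps).
\end{align*}

{\em Step 5: estimate of $M_\eps$.} The function $b=\beta\mu$ satisfies
$|b(\rho)-\rho b'(\rho)|\le C\mu(\rho)1_\NN$. By (iii) and \eqref{bad},
$$
  \big[M_\eps\big]_0^t\le C\int_0^t\int_\NN\mu(\rho)(|D(w)|+|D(U)|)dxdt'
  \le\int_0^t\big(\tfrac14{\mathcal D}_\eps+CH_\eps\big)dt'.
$$

{\em Step 6: conclusion.} Inserting these estimates into \eqref{id}, we find that
$$
  H_\eps(t)+\frac12\int_0^t{\mathcal D}_\eps dt'
  \le C\int_0^t(1+\|V\|_{H^{k+1}})H_\eps\,dt'+o(1).
$$
The weight is integrable on $(0,T)$, and Gronwall's lemma applies.
\end{proof}

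It remains to pass to the whole interval $[0,T_\eps)$. Taking the spatial mean in
\eqref{Z} gives $\Pi Z_\eps(t)=e^{-tL_\eps/\eps}\Pi Z_\eps(0)$. Hence, by
\eqref{est1}, $\Pi R_\eps\to0$ and $\|\Pi Y_\eps\|\to\|\Pi V^0\|$ uniformly on
$[0,T_\eps)$. If $T\le t<T_\eps$, the energy inequality and Lemma \ref{lem.H} yield
$$
  E_\eps(t)\le E_\eps(T)+\delta_\eps(T)=\frac12\|V(T)\|^2+o(1).
$$
Consequently, uniformly for these $t$,
$$
  \|Y_\eps(t)-\Pi Y_\eps(t)\|^2+2K_\eps(t)\le\|V(T)-\Pi V^0\|^2+o(1).
$$
Since $\|W_\eps-\Pi W_\eps\|=\|V-\Pi V^0\|$, it follows that
$$
  \limsup_{\eps\to0}\sup_{0\le t<T_\eps}\big(\|R_\eps\|^2+K_\eps\big)
  \le4\sup_{t\ge T}\|V(t)-\Pi V^0\|^2.
$$
The right-hand side tends to zero as $T\to\infty$. Finally, the projections onto
$\ker L_\eps$ converge strongly to the projection onto $\ker L_0$, and the orbit
$\{V_{\rm qg}(t):t\ge0\}$ is precompact in $L^2$. Therefore
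$e^{-tL_\eps/\eps}V_{\rm qg}-V_{\rm qg}\to0$ in $L^2$, uniformly in $t\ge0$. This proves
\eqref{conv}.

By \eqref{est1}, $\rho\to1$ in $L^\gamma$ uniformly in time. For well prepared data,
H\"older's inequality applied to
\begin{equation}\label{mom}
  \rho u-\na^\perp\phi=\sqrt\rho\,(\sqrt\rho\,u-\na^\perp\phi)
  +(\sqrt\rho-1)\na^\perp\phi
\end{equation}
gives \eqref{conv2}. If $\sigma(\rho)=\rho^s$ and $\alpha\le1$, then $\rho^s$ is bounded
in $H^1$, hence in every $L^p$ with $p<\infty$. By interpolation, $\rho\to1$ in all these
spaces, and \eqref{mom} tends to zero in $L^q$ for every $q<2$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm2}}\label{sec.2}

All functions in this section depend only on $t$ and $x=x_1$, and integrals and norms
are taken over one period. We write $u=(v,w)$, $\sigma=\rho^s$, and
$\kappa=\eps^{2\alpha-2}$. By \eqref{cons}, the capillary force is $({\mathcal T}_x,0)$
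with
$$
  {\mathcal T}=\kappa\big(s(\sigma^2)_{xx}-(2s+1)\sigma_x^2\big).
$$
Both constructions start from a density with many thin layers. Let
$J=\lceil\log(1/\eps)\rceil$ and $x_j=2\pi j/J$, $j\in\Z$. Choose a smooth periodic
function $0\le\eta\le1$ with $|\eta_x|\le2\eps^{-\alpha}$ which equals $1$ within
distance $\eps^\alpha$ of the points $x_j$ and vanishes beyond distance $2\eps^\alpha$.
For $0\le\rho_*\le\frac12$, define $\hat\rho$ and $y_j$ by
$$
  \hat\rho^s=(1-\eta)(1+\eps\phi^0)^s+\eta\rho_*^s,\qquad
  y_j=\int_0^{x_j}\hat\rho\,dx.
$$
Then $y_j=x_j+O(\eps)$ for $0\le j\le J$. Since $\alpha>2$, the density $\hat\rho$
satisfies, uniformly in $\rho_*$,
\begin{equation}\label{cheap}
  \|G_\eps-\phi^0\|^2+K_\eps\le C(\eps^2+J\eps^{\alpha-2})\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(a)}]
{\em Step 1: a minimization problem.} Take $\rho_*=0$. Let $\psi$ be the
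$y_J$-periodic piecewise affine function with nodes $y_j$ and values
$\psi(y_j)=\phi^0(x_j)$. We call $y\in C^1(\R)$ admissible if $y(x+2\pi)=y(x)+y_J$,
$\rho:=y_x\ge0$, $\rho^s\in H^1(\T)$, and for each $j$ there is a point at which
$y=y_j$ and $\rho=0$. The function $\int_0^x\hat\rho$ is admissible. Consider
$$
  {\mathcal F}(y)=K_\eps+\frac12\|G_\eps\|^2-\int\psi(y)\phi_\eps\,dx.
$$
By \eqref{point}, ${\mathcal F}\ge K_\eps+\frac14\|G_\eps\|^2-C$. After a translation
in $x$ we may assume that $y(0)=0$. Along a minimizing sequence, $\rho^s$ is bounded in
$H^1(\T)$, so a subsequence converges weakly in $H^1$ and uniformly. The constraints pass
to the limit, and a minimizer exists.

Whenever ${\mathcal F}(y)\le C$ and $y(0)=0$, we have $y(x)=x+O(\eps)$ on $[0,2\pi]$.
Hence $\psi(y)\to\phi^0$ uniformly, and by \eqref{point},
$$
  {\mathcal F}(y)=K_\eps+\frac12\|G_\eps-\phi^0\|^2-\frac12\|\phi^0\|^2+o(1).
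$$
Comparing with $\hat\rho$ and using \eqref{cheap}, we see that the minimizer satisfies
$K_\eps+\|G_\eps-\phi^0\|^2\to0$. We set $v=0$ and $w=\psi'(y)$, taking right derivatives
at the nodes. Then $w\to\phi^0_x$ uniformly, and \eqref{ic} holds.

{\em Step 2: the equations.} Admissibility is preserved if $y$ is composed with the
inverse of $x\mapsto x+\tau\zeta(x)$, where $\zeta$ is smooth and periodic and $\tau$ is
small. The integral $\int\psi(y)\rho\,dx$ does not change. With $g=1+\tau\zeta_x$, the
new value of ${\mathcal F}$ is, up to a constant,
$$
  \int\Big(\frac{\kappa}{g}\big|(g^{-s}\sigma)_x\big|^2
  +\frac{g}{\eps^2}h\Big(\frac\rho g\Big)+\frac g\eps\psi(y)\Big)dx.
$$
Its derivative at $\tau=0$ vanishes. Since $\rho h'-h=p(\rho)-p(1)$, this means that
\begin{equation}\label{EL}
  {\mathcal T}-\eps^{-2}p(\rho)+\eps^{-1}\psi(y)=c_\eps
\end{equation}
in distributions, for some constant $c_\eps$. Differentiation gives
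$\eps^{-2}p(\rho)_x-\eps^{-1}\rho w={\mathcal T}_x$. At a point where $\rho>0$, the
monotone function $y$ does not take any of the values $y_j$. So $w$ is locally constant
on $\{\rho>0\}$, and (ii) holds with $D(u)=0$. Thus $(\rho,u)$ is a time-independent
solution to \eqref{eq1}-\eqref{eq2}, and (i) and (iii) hold with equality.

{\em Step 3: boundedness of the density.} Integrating \eqref{EL} shows that
$c_\eps\ge-C\eps^{-2}$. By \eqref{EL}, $(\sigma^2)_{xx}\in L^1$, so that $\sigma$ is of
class $C^1$, and then $C^2$, on $\{\rho>0\}$. At a maximum of $\rho$ we have
${\mathcal T}\le0$, and hence $p(\max\rho)\le C$. As $\rho\to1$ in measure, \eqref{icmu}
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(b)}]
{\em Step 1: the viscosity and the data.} Let $m=2s+2$ and $a=\log(m+1)$. Choose
$\chi\in C_c^\infty(-1,a+6)$ with $|\chi|\le m$, $\chi\ge0$ on $[-1,a+3]$, and
$$
  \chi=m\mbox{ on }[0,a],\quad \chi=0\mbox{ on }[a+1,a+3],\quad
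  \chi=-m\mbox{ on }[a+4,a+5].
$$
Let $N_1=2$ and $N_{i+1}=\exp(3me^{N_i+a+6})$. We set $\mu=1$ on $[1,\infty)$ and
$$
  \mu(\rho)=\rho^{\sum_i\chi(\vartheta(\rho)-N_i)},\quad
  \vartheta(\rho)=\log\log(1/\rho),\quad\mbox{for }0<\rho<1.
$$
Then $\mu=1$ on $[\frac12,\infty)$ and
$\rho\mu'/\mu=\sum_i(\chi+\chi')(\vartheta-N_i)$ is bounded, so \eqref{coef} holds.
The three ranges of $\chi$ will, in this order, produce the slip, keep the layers open,
and prevent vacuum.

For large $n$, let $\eps=N_n^{-1/3}$, and define $\rho_*$ by
$\vartheta(\rho_*)=N_n+a+2$. The data are $\rho_\eps^0=\hat\rho$ and
$u_\eps^0=(0,\phi^0_x)$. They satisfy \eqref{ic} by \eqref{cheap}. On $[\rho_*,\infty)$
we have $\mu\le\exp(me^{N_{n-1}+a+6})=1/\eps$. Therefore
$\|\mu(\hat\rho)-1\|_{L^1}\le CJ\eps^{\alpha-1}$, which gives \eqref{icmu}.

{\em Step 2: global existence.} Let $X(t,y)$ be the position of the particle whose
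initial position $X^0(y)$ satisfies $\int_0^{X^0}\hat\rho\,dx=y$. Then $X_t=v$ and
$dy=\rho\,dx$. In the variables $(t,y)$ the equations read
\begin{equation}\label{lag}
  (1/\rho)_t=v_y,\quad v_t=\Sigma_y+w/\eps,\quad w_t=(\mu\rho w_y)_y-v/\eps,
\end{equation}
where $\Sigma=2\mu v_x+{\mathcal T}-\eps^{-2}p(\rho)$ and $\pa_x=\rho\pa_y$. Lemma
\ref{lem.1d} provides a local smooth solution. Fix $T$. As in Step 1 of the proof of
Lemma \ref{lem.H}, as long as the solution exists and $t\le T$,
\begin{equation}\label{bounds}
  E_\eps(t)+\int_0^tD_\eps dt'+\int\mu\,dx\le C,\qquad
  D_\eps=\int\mu(2v_x^2+w_x^2)dx.
\end{equation}
In particular, $\|\sigma_x\|\le C\eps^{1-\alpha}$, which bounds $\rho$ from above. On
the set $B_i$ where $\vartheta(\rho)-N_i\in[a+4,a+5]$, we have $\mu\ge\sigma^{-2}$.
Suppose that $\vartheta(\min\rho)\ge N_i+a+5$ at some time. Since $\max\rho>\frac12$,
the density runs through this whole range, and
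$$
  se^{N_i}\le\int_{B_i}|(\log\sigma)_x|dx
  \le\|\sigma_x\|\Big(\int\mu\,dx\Big)^{1/2}\le C\eps^{1-\alpha}.
$$
This is impossible for large $i$. So, for fixed $\eps$ and $T$, the density stays in a
compact subset of $(0,\infty)$. By Lemma \ref{lem.1d} the solution is global.

{\em Step 3: persistence of the layers.} Let $\lambda=\exp(-\exp(\eps^{-3}))$ and
$\ell=\lambda^m$. Then $\vartheta(\lambda)=N_n$, and $\mu(\rho)=\rho^m$ for
$\lambda\ell\le\rho\le\lambda$. We claim that for large $n$ and all $t\le T$, every
interval ${\mathcal I}_j=[y_j-\ell,y_j+\ell]$ contains a point where
$\rho\le\lambda\ell$.

Set $P(t,y)=\int_0^t\Sigma(t',y)dt'$. By \eqref{lag} and \eqref{bounds},
$\|P_y\|_{L^2(dy)}\le C/\eps$. Moreover,
$$
  \frac{d}{dt}\int P\,dx=\int\Sigma\,dx-\int vP_y\,dy
  =O\big(\eps^{-2}+D_\eps^{1/2}\big).
$$
Hence $|P|\le C\eps^{-2}$. Choose $f_0\in C_c^\infty(-1,1)$ with
$0\le f_0\le1=f_0(0)$, and let $f(\rho)=f_0(\vartheta(\rho)-\vartheta(\rho_*))$,
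extended by zero to $\rho\ge1$. On the support of $f$,
\begin{equation}\label{f}
  \mu=1,\quad \rho\le\lambda\ell,\quad |\rho f'(\rho)|\le C\exp(-\eps^{-3}).
\end{equation}
Let $0\le\zeta(y)\le1$ be smooth and supported in ${\mathcal I}_j$, with $\zeta=1$ for
$|y-y_j|\le\ell/2$ and $|\zeta_y|\le C/\ell$. The weighted length
$$
  {\mathcal L}(t)=\int f(\rho)\zeta e^{-P/2}dx
$$
satisfies ${\mathcal L}(0)\ge2\eps^\alpha$. We have $(f/\rho)_t=(f-\rho f')v_y$. Since
$\mu=1$ on the support of $f$, the term $fv_x$ cancels against the viscous part of
$f\Sigma/2$, and
\begin{align*}
  \frac{d{\mathcal L}}{dt}
  &=\int\zeta e^{-P/2}\Big(-\rho f'v_x
  +\frac f2\big(\eps^{-2}p(\rho)-{\mathcal T}\big)\Big)dx \\
  &\ge\int e^{-P/2}\Big(\zeta\rho f'(\kappa\sigma_x^2-v_x)
  +s\kappa\rho^{s+1}f\sigma_x\big(\zeta_y-\tfrac12\zeta P_y\big)\Big)dx.
\end{align*}
Here we have integrated $(\sigma^2)_{xx}$ by parts and dropped the nonnegative terms
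containing $fp(\rho)$ and $f\sigma_x^2$. By \eqref{bounds} and \eqref{f},
$$
  {\mathcal L}(t)\ge2\eps^\alpha
  -C\exp(C\eps^{-2})\big(\exp(-\eps^{-3})+\lambda^{1/2}/\eps\big)>0
$$
for large $n$. This proves the claim.

Since $\|(\rho^{s+1/2})_y\|_{L^2(dy)}\le C\|\sigma_x\|$ and
$\ell^{1/2}=\lambda^{s+1}$, we obtain on ${\mathcal I}_j$
$$
  \rho^{s+1/2}\le(\lambda\ell)^{s+1/2}+C\eps^{1-\alpha}\lambda^{s+1}
  \le\lambda^{s+1/2}.
$$
Splitting ${\mathcal I}_j$ into the parts where $\lambda\ell\le\rho\le\lambda$ and
$\rho<\lambda\ell$, we conclude that
\begin{equation}\label{slip}
  \int_{{\mathcal I}_j}\mu\rho\,dy\le2\ell\lambda^{m+1}+(\lambda\ell)^2\int\mu\,dx
  \le C\lambda\ell^2.
\end{equation}

{\em Step 4: loss of the viscosity.} Let $Q(t,y)=\int_0^t\mu\rho w_y\,dt'$. We have
$\int\mu\rho w_y^2dy\le D_\eps$. By \eqref{slip} and the Cauchy-Schwarz inequality, the
mean of $Q(t,\cdot)$ over each ${\mathcal I}_j$ is $O(\lambda^{1/2})$. The last equation
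in \eqref{lag} gives
$$
  Q_y=w-w|_{t=0}+(X-X^0)/\eps.
$$
Integrating in $y$ shows that the periodic function $X-X^0$ has mean $O(\eps)$. Its
oscillation is also $O(\eps)$, since $\int|X_y-1|dy=\|\rho-1\|_{L^1}\le C\eps$ at all
times. Thus $|X-X^0|\le C\eps$ and $\|Q_y\|_{L^2(dy)}\le C$. The points $y_j$ are at
distance $O(1/J)$ from their neighbors, so that
$$
  |Q|\le C(\lambda^{1/2}+J^{-1/2})\to0.
$$
By \eqref{est1} and Taylor's formula,
\begin{align*}
  \big[\langle Y_\eps,V^0\rangle\big]_0^t
  &=\Big[\int\big(\eps^{-1}\phi^0(X)+w\phi^0_x(X)\big)dy\Big]_0^t+O(\eps) \\
  &=\int Q_y\,\phi_x^0(X^0)dy+O(\eps)
  =-\int Q\,\phi^0_{xx}(X^0)X^0_y\,dy+O(\eps)=o(1).
\end{align*}
Hence $\langle Y_\eps(t),V^0\rangle\to\|V^0\|^2$ uniformly on $[0,T]$. On the other hand,
$\|Y_\eps(t)\|^2\le2E_\eps(0)\to\|V^0\|^2$. Together, these imply
$\|Y_\eps(t)-V^0\|\to0$ uniformly on $[0,T]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

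\begin{appendix}
\section{Existence of smooth solutions}

We first prove the continuation criterion used in Section \ref{sec.2}. Here $\eps$ is
fixed, and constants may depend on it.

\begin{lemma}\label{lem.1d}
For smooth periodic data with positive density, \eqref{lag} has a local smooth
solution. It extends beyond any finite time up to which $\rho$ stays in a compact subset
of $(0,\infty)$.
\end{lemma}

\begin{proof}
Set $z=-\frac{2s}{2s+1}\sqrt{2\kappa}\,\rho^{s+1/2}$ and
$c(z)=s\sqrt{2\kappa}\,\rho^{s+3/2}$. Then $z_t=c(z)v_y$,
${\mathcal T}=-c(z)z_{yy}$, and $K_\eps=\frac12\int z_y^2dy$. The vector
${\bf U}=(z_y,v,w)$ solves
$$
  {\bf U}_t=({\bf A}(z){\bf U}_y)_y+{\bf B}(z){\bf U},\qquad
  {\bf A}=\begin{pmatrix}0&c&0\\-c&2\mu\rho&0\\0&0&\mu\rho\end{pmatrix},
$$
with a smooth matrix ${\bf B}$. Conversely, $z$ is the primitive of the first component
of ${\bf U}$ for which $\int\rho^{-1}dy=2\pi$, and with this choice the system implies
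\eqref{lag}. The eigenvalues of ${\bf A}$ have positive real part. The system is
therefore quasilinear parabolic, with coefficients one derivative smoother than the
unknown. The standard local theory \cite{Ama93} gives a smooth solution, which continues
as long as $z$ stays in a compact subset of $(-\infty,0)$ and the Sobolev norms of
${\bf U}$ stay bounded.

Assume the first condition. The energy bounds ${\bf U}$ in $L^2(dy)$. Let ${\bf M}(z)$
be the symmetric positive definite solution to
${\bf M}{\bf A}+{\bf A}^\top{\bf M}={\mathbb I}$. For $j\ge1$, the expression
\begin{equation}\label{high}
  \frac{d}{dt}\int{\bf M}\pa_y^j{\bf U}\cdot\pa_y^j{\bf U}\,dy
  +\int|\pa_y^{j+1}{\bf U}|^2dy
\end{equation}
is, after one integration by parts, a sum of integrals of a bounded function times a
product of $\nu\ge2$ derivatives of components of ${\bf U}$. The total order is at most
$2j$ if $\nu=2$, and at most $2j+4-\nu$ if $\nu\ge3$. At most one factor has order
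$j+1$, and the others have order at most $j$. We estimate the two factors of highest
order in $L^2$ and the rest in $L^\infty$, using
$$
  \|\pa_y^i{\bf U}\|_{L^2}\le C\|{\bf U}\|_{H^{j+1}}^{i/(j+1)},\quad
  \|\pa_y^i{\bf U}\|_{L^\infty}\le C\|{\bf U}\|_{H^{j+1}}^{(i+1/2)/(j+1)}.
$$
This bounds \eqref{high} by $C(1+\|{\bf U}\|_{H^{j+1}})^{(2j+3/2)/(j+1)}$. The exponent
is less than two, so Young's inequality shows that $\|{\bf U}\|_{H^j}$ stays bounded on
bounded time intervals.
\end{proof}

The last lemma is proved in the same way as the classical result for the two-dimensional
Navier-Stokes equations.

\begin{lemma}\label{lem.qg}
If $\phi^0\in H^{k+1}$ with $k>2$, then \eqref{qg} has a unique solution
$\phi\in C([0,\infty);H^{k+1})\cap L^2_{\rm loc}([0,\infty);H^{k+2})$.
\end{lemma}

\begin{proof}
The function $q=\Delta\phi-\phi$ solves
$$
  \pa_tq-\mu(1)\Delta q=-\diver(q\na^\perp\phi)+\mu(1)(q+\phi).
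$$
The following estimates hold for its Galerkin approximations. Testing with $q$ gives a
bound in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. For $j=k-1$, the product and Sobolev
inequalities yield
$$
  \|q\na^\perp\phi\|_{H^j}\le C\big(\|q\|_{H^j}\|\na\phi\|_{L^\infty}
  +\|q\|_{L^4}\|(1-\Delta)^{j/2}\na\phi\|_{L^4}\big)\le C\|q\|_{H^1}\|q\|_{H^j}.
$$
Hence
$$
  \frac{d}{dt}\|q\|_{H^j}^2+\mu(1)\|\na q\|_{H^j}^2\le C(1+\|q\|_{H^1}^2)\|q\|_{H^j}^2.
$$
By Gronwall's lemma and compactness, there is a solution with
$q\in L^2(0,T;H^{j+1})$ and $\pa_tq\in L^2(0,T;H^{j-1})$ for every $T$. In particular,
$q\in C([0,T];H^j)$. Uniqueness follows from the $L^2$ estimate for the difference of two
such functions $q$.
\end{proof}
\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Ama93} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and parabolic
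boundary value problems. In: {\em Function Spaces, Differential Operators and Nonlinear
Analysis}, pp.~9-126. Teubner, Stuttgart, 1993.

\bibitem{AmTo90} L.~Ambrosio and V.~M.~Tortorelli. Approximation of functionals depending
on jumps by elliptic functionals via $\Gamma$-convergence. {\em Commun. Pure Appl. Math.}
43 (1990), 999-1036.

\bibitem{AHM20} P.~Antonelli, L.~E.~Hientzsch, and P.~Marcati. On the low Mach number
limit for quantum Navier-Stokes equations. arXiv:1902.00402.

\bibitem{Bre00} Y.~Brenier. Convergence of the Vlasov-Poisson system to the
incompressible Euler equations. {\em Commun. Part. Diff. Eqs.} 25 (2000), 737-754.

\bibitem{BrDe03} D.~Bresch and B.~Desjardins. Existence of global weak solutions for a 2D
viscous shallow water equations and convergence to the quasi-geostrophic model.
{\em Commun. Math. Phys.} 238 (2003), 211-223.

\bibitem{CDH25} M.~Caggio, D.~Donatelli, and L.~E.~Hientzsch. Inviscid incompressible
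limit for capillary fluids with density dependent viscosity. CRC 1173 Preprint 2025/32,
Karlsruhe Institute of Technology, 2025.

\bibitem{CCF16} A.~Chambolle, S.~Conti, and G.~Francfort. Korn-Poincar\'e inequalities
for functions with a small jump set. {\em Indiana Univ. Math. J.} 65 (2016), 1373-1399.

\bibitem{EmMa96} P.~Embid and A.~Majda. Averaging over fast gravity waves for geophysical
flows with arbitrary potential vorticity. {\em Commun. Part. Diff. Eqs.} 21 (1996),
619-658.

\bibitem{Fan16a} F.~Fanelli. Highly rotating viscous compressible fluids in presence of
capillarity effects. arXiv:1410.8777.

\bibitem{Fan16b} F.~Fanelli. A singular limit problem for rotating capillary fluids with
variable rotation axis. arXiv:1504.02903.

\bibitem{GaSR06} I.~Gallagher and L.~Saint-Raymond. Mathematical study of the betaplane
model: equatorial waves and convergence results. arXiv:math/0604050.

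\bibitem{HoSm01} D.~Hoff and J.~Smoller. Non-formation of vacuum states for compressible
Navier-Stokes equations. {\em Commun. Math. Phys.} 216 (2001), 255-276.

\bibitem{JLW14} A.~J\"ungel, C.-K.~Lin, and K.-C.~Wu. An asymptotic limit of a
Navier-Stokes system with capillary effects. {\em Commun. Math. Phys.} 329 (2014),
725-744. arXiv:1302.1299.

\bibitem{KaSh77} A.~V.~Kazhikhov and V.~V.~Shelukhin. Unique global solution with respect
to time of initial-boundary value problems for one-dimensional equations of a viscous
gas. {\em J. Appl. Math. Mech.} 41 (1977), 273-282.

\bibitem{Mas01} N.~Masmoudi. Incompressible, inviscid limit of the compressible
Navier-Stokes system. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001),
199-224.

\bibitem{Mod87} L.~Modica. The gradient theory of phase transitions and the minimal
interface criterion. {\em Arch. Ration. Mech. Anal.} 98 (1987), 123-142.

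\bibitem{Sch94} S.~Schochet. Fast singular limits of hyperbolic PDEs.
{\em J. Diff. Eqs.} 114 (1994), 476-512.

\bibitem{YSL26} Y.~Yu, C.~Su, and M.~Lu. Singular limits for non-isentropic compressible
rotating fluids. arXiv:2603.15064.

\end{thebibliography}

\end{document}
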